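# Fundamental groups of open log terminal Fano 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the fundamental group of the smooth part of every log terminal Fano 3-fold has an abelian subgroup of index at most 360, and that 360 is best possible. No condition is imposed on the singularities, the Fano index or the anticanonical system. As a corollary we determine the simple groups which occur as such fundamental groups.

## Introduction

All varieties are defined over **C**, and V⁰ denotes the smooth part of a normal variety V. A projective variety V is of *Fano type* if (V, Δ) is klt and −(K_V + Δ) is ample for some Δ ≥ 0. Log terminal Fano varieties are the case Δ = 0.

Keum and Zhang [KZ] sought effective control of π₁(V⁰) for a Fano 3-fold V. They obtained it when V has an anticanonical K3 or Enriques section whose singular points are all of one type A_{p−1}. Their Conjecture A, that π₁(V⁰) is always finite, has since been proved by Braun [Br], after the surface case [GZ] and the profinite case [Xu]. The question that remains is how complicated this finite group can be.

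Its order is unbounded already for toric 3-folds, so one measures its distance from an abelian group. This distance is bounded in each dimension, by a non-explicit constant [PS1, BFMS]. In dimension three, Prokhorov and Shramov [PS2] found an abelian subgroup of index at most 10368 in every finite group acting faithfully on a rationally connected 3-fold. Their bound is attained on (P¹)³, by a group containing many elements that fix divisors. The group π₁(V⁰) has no such elements on the universal cover, and our theorem determines the effect of this restriction.

**Theorem 1.** *Let V be a 3-fold of Fano type.*

(1) *π₁(V⁰) has an abelian subgroup of index at most 360.*

(2) *The bound is optimal. There is a log terminal Fano 3-fold V for which π₁(V⁰) = 2⁴.A₆ has order 5760 and has no abelian subgroup of order greater than 16.*

**Corollary 2.** *The group π₁(V⁰) has at most two non-abelian composition factors, each of which is one of*

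A₅, A₆, A₇, PSL₂(7), PSL₂(8), PSL₂(11).

*Each of these six groups equals π₁(V⁰) for some log terminal Fano 3-fold V.*

**Remark 3.** (1) By the Chermak–Delgado theorem [Is, 1.41], π₁(V⁰) has a *normal* abelian subgroup of index at most 360². We have not determined the optimal index of a normal abelian subgroup, and our method is confined to dimension three.

(2) The division into equivariant Mori fibre spaces follows [P1] and [PS2], and the use of Nadel vanishing in 2.3 follows [CS]. Two further ingredients are needed. First, the minimal model program does not preserve freeness in codimension one, and §2 shows what remains of it. Second, singular Fano 3-folds must be treated well below the bounds of [PS2]. We do this by Riemann–Roch and connectedness in §4, and by the second fundamental form at a node in §5.

Theorem 1 and Corollary 2 are proved in §6.

## §1. Linear groups and groups acting on surfaces

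**1.1.** All groups denoted G, H, Γ are finite. Let j(Γ) be the least index of an abelian subgroup of Γ. It does not increase on passing to subgroups or quotients, and j(Γ) ≥ j(N)·j(Γ/N) for N normal.

We call A₄, S₄, A₅ ⊂ PGL₂ *polyhedral*. Their shortest orbits on P¹ have lengths 4, 6, 12. We write Q = P¹ × P¹ and V₄ = (**Z**/2)².

We call the subgroups PSp₄(3), 2⁴.A₆ and 2⁴.S₆ of PGL₄ *large*. The first and last are the images of the reflection groups G₃₂ and G₃₁. By [ST], the perfect lifts of large groups have no invariants of degree 1, …, 7. The Valentiner group 3.A₆ ⊂ SL₃ has none of degree 1, …, 5. The only invariant of PSp₄(3) ⊂ SL₅ in degrees 1, …, 4 is the Burkhardt quartic.

**Lemma 1.2.** *Let Γ ⊂ GL_n have image Γ̄ in PGL_n.*

(1) *For n = 2, j(Γ) ≤ 12, and j(Γ) ≤ 6 unless Γ̄ = A₅. For n = 3, j(Γ) ≤ 72, and j(Γ) ≤ 24 unless Γ̄ = A₆.*

(2) *For n = 4, j(Γ) ≤ 360 unless Γ̄ is large, and j(Γ) ≤ 288 if Γ has a semi-invariant quadric. If j(Γ̄) > 180, then Γ̄ is large or A₇, or Γ contains the image of SL₂(5) × SL₂(5) acting on* **C**² ⊕ **C**² *(sum type) or on* **C**² ⊗ **C**² *(tensor type).*

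(3) *For n = 5 and Γ irreducible, j(Γ) ≤ 120 unless Γ̄ = PSp₄(3). If Γ is reducible and j(Γ) > 360, then Γ contains the Valentiner group or the perfect lift of a large group, acting trivially on a complementary summand.*

*Proof.* We use the classical lists as reproduced in [PS2, §2], where (1) and the bound 288 are proved.

Let n = 4. Reducible groups have j ≤ 144 and monomial groups have j ≤ 24. A group preserving a sum or tensor decomposition into two planes has j ≤ 72, unless it contains the stated product. A group between the Heisenberg group and its normalizer has Γ̄ = 2⁴.T with T ⊂ S₆. If it is not large, then j(Γ̄) ≤ |T| ≤ 120. Moreover j(Γ) ≤ 4|T| ≤ 288, except when T = S₅, where an element of order 6 gives j(Γ) ≤ 320. The remaining non-large groups have cyclic subgroups of index at most 120 in Γ̄, except A₇, which has one of index 360.

For n = 5 the irreducible case is read off the list. The reducible case follows from (1) and (2), since 12·24 < 360. ∎

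**1.3.** A *flag valuation* of an n-dimensional variety X is the rank n valuation defined by a full flag of smooth subvarieties on a birational model. If Γ acts on X, let φ(Γ, X) be the least length of an orbit of flag valuations.

The stabilizer of a flag valuation acts on the associated graded ring by characters. Hence j(Γ) ≤ φ(Γ, X) for faithful actions. Conversely, an abelian group with a smooth fixed point fixes a flag valuation. This applies to every cyclic group on a rational surface.

**Lemma 1.4.** *Let X → S be a G-equivariant fibration with rationally connected general fibre and dim X ≤ 3. Let w be a flag valuation of S, with stabilizer G_w ⊂ G. Then w extends to a G_w-invariant valuation whose residue field is the function field of a rational variety X_w of dimension dim X − dim S. The kernel of the action of G_w on X_w is central if G acts faithfully on X, and*

φ(G, X) ≤ [G : G_w]·φ(G_w, X_w).

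*Proof.* Take smooth equivariant models. Over an invariant prime divisor of the base there is an invariant subvariety with rationally connected general fibre [PS1, §3]. Blowing it up, we may assume it is a divisor. Repeat along the flag. The kernel acts on the graded ring by constant characters, so it is central. Composition of valuations gives the inequality. ∎

**Lemma 1.5.** *Let Γ act faithfully on a Γ-minimal rational surface Σ. Then φ(Γ, Σ) ≤ 30, except in the following cases.*

(I) *Σ = P², Γ = A₆, and φ ≤ 72.*

(II) *Σ = Q and Γ contains A₄ × A₄, acting as a product. Here φ ≤ 72 unless Γ is A₅ × A₅ or A₅ ≀ S₂, where φ ≤ 144 or 288 respectively.*

(III) *Γ is a subgroup of the automorphism group of the Fermat cubic surface, or Γ = 2⁴⋊D₁₀ has order 160. Here φ ≤ 36 and j(Γ) ≤ 24.*

*Proof.* For P² use 1.2(1).

On Q, let Γ₀ be the subgroup preserving each ruling, with projections T and T′. If one of them is not polyhedral, then φ ≤ 24. Suppose both are polyhedral. If 9 divides |Γ₀|, we are in case (II). Otherwise Γ₀ is diagonal or is an extension of **Z**/3 or S₃ by V₄ × V₄. It then has an orbit of length at most 12, so φ ≤ 24.

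A conic bundle whose fibrewise group is polyhedral has neither singular fibres nor a negative section, so it is Q. For other conic bundles apply 1.4. The group induced on X_w is non-polyhedral or A₄, and it is A₄ only if the stabilizer on the base has order divisible by 3. Thus φ ≤ 24.

For the other del Pezzo surfaces use the tables in [DI, §6]. In degree 6 the torus has index 12. In degree 1 there is a fixed point. In degrees 2 to 5 there is a cyclic subgroup of index at most 24, except in case (III). The group of order 160 has a cyclic subgroup of index 32 and an abelian subgroup of index 10. The Fermat group 3³⋊S₄ permutes 18 Eckardt points, whose stabilizers have abelian subgroups of index 2. ∎

The same tables show the following. If a group acting faithfully on a del Pezzo surface F has a subquotient A₆, respectively A₄ × A₄, then the action on F is of type (I), respectively (II).

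**Lemma 1.6.** (1) *An A₆-invariant effective **Q**-divisor of degree d > 0 on P² has coefficients ≤ d/6 and multiplicities < d/3.*

(2) *Let T = A₄ or A₅, and put o = 4 or 12 accordingly. A T × T-invariant effective **Q**-divisor of bidegree (d, d) on Q has coefficients ≤ d/o and multiplicities ≤ 2d/o.*

*Proof.* (1) It suffices to treat a reduced invariant curve, and then d ≥ 6. Subgroups of index at most 15 in A₆ fix no point of P², so orbits have at least 16 points. A point of multiplicity m ≥ d/3 ≥ 2 would give 16m(m−1) ≤ d(d−1) ≤ 3m(3m−1), which is false.

(2) Restriction to general members of the rulings bounds the coefficients. For a given point, remove one ruling through it and restrict the rest of the divisor to that ruling. ∎

## §2. Mirrors

**2.1.** Let V be as in Theorem 1 and put G = π₁(V⁰), a finite group by [Br]. Let Y be the normalization of V in the universal cover of V⁰. Then Y is of Fano type, hence rationally connected [Zh], and G acts on Y freely in codimension one.

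Take an equivariant G**Q**-factorial terminal model Ỹ of the log Fano pair on Y. It is again of Fano type. The equivariant minimal model program gives a birational contraction Ỹ ⇢ X to a terminal G-Mori fibre space X → S.

Choose a G-invariant klt boundary B̃ with K_Ỹ + B̃ ∼_**Q** 0, whose support contains every divisor contracted by Ỹ ⇢ X. We write B for its crepant transform on any model, and a(E) for the log discrepancy of a divisor E with respect to it. Thus B ≥ 0 on X, and

(∗) *a(E) ≤ 1 for every divisor E on Y or X, with a(E) < 1 if E lies on Y but not on X.*

A *mirror* is a prime divisor, on some equivariant model, which is fixed pointwise by a non-trivial element of G. **No mirror is a divisor on Y.**

*From now to the end of §5 we assume j(G) > 360 and seek a contradiction.*

**Lemma 2.2.** *There is no equivariant model P¹ × Σ on which B ≥ 0 and G contains a product G₁ × G₂ of either of the following kinds:*

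(a) *G₁ = A₄, and (Σ, G₂) is (P², A₆) or (Q, A₄ × A₄);*

(b) *G₁ is non-abelian, and (Σ, G₂) = (Q, A₅ × A₅).*

*Proof.* Choose a non-free G₁-orbit in P¹, of length at least 6 in case (a) and at least 3 in case (b). For t in this orbit, D = {t} × Σ is a mirror. Write B = cD + B′, where D is not a component of B′. Then c ≤ 1/3, respectively c ≤ 2/3. By 1.6, the anticanonical divisor B′|_D has multiplicities at most 1, and coefficients at most 1/2, respectively 1/6.

We claim that a(E) > 1 for every exceptional divisor E with centre in D. If the centre is a curve, this holds because B has multiplicity at most 5/6 along it. If the centre is a point x, take a general smooth surface germ H through x. By inversion of adjunction, applied twice, D + H + B′ is log canonical at x. Therefore

a(E) ≥ (1 − c)·ord_E D + ord_E H > 1.

Now take a rational function with divisor D − D′, where D′ is another member of the orbit. By the claim and (∗), it has neither zeros nor poles on Y. This is absurd. ∎

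**Lemma 2.3.** *The pair (X, G) is none of the following:*

(1) *P³ with G = PSp₄(3) or 2⁴.S₆;*

(2) *the Burkhardt quartic with G = PSp₄(3);*

(3) *{Σxᵢ = Σxᵢ² = Σxᵢ³ = 0} ⊂ P⁶ with G = S₇.*

*Proof.* In each case G contains reflections, so an ample divisor of X consists of mirrors. Some non-constant function has poles only there, and this function must have a pole on Y. Hence some divisor E of Y is exceptional over X. Its log discrepancy for (X, 0) is at least 2, while a(E) < 1. So (X, 2B) is not log canonical.

By equivariant tie-breaking [CS, §2], there is an invariant log canonical boundary ≡ −λK_X, with λ < 2, whose non-klt locus Z is a disjoint union of k conjugate minimal centres. By Nadel vanishing,

H⁰(X, −K_X) → H⁰(Z, −K_X)

is onto. The source has dimension 35, 5, 6 in the three cases.

There is no invariant surface ≡ −μK_X with μ < 2, so dim Z ≤ 1. If a component C is a curve, it is smooth and 2g(C) − 2 < −K_X·C by subadjunction [Ka3]. Then h⁰(C, −K_X) ≥ g(C), and on P³ also h⁰(C, −K_X) ≥ 5.

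In (2) and (3) we have k ≤ 6, so PSp₄(3), respectively A₇, preserves each component. These groups have no fixed point and, by the Hurwitz bound, do not act on a curve of genus at most 6.

In (1), suppose Z consists of curves. Then k ≤ 7 and g(C) ≤ 35/k. The stabilizer of C is all of PSp₄(3), or contains 2⁴.A₅. It is irreducible on **C**⁴, so it acts faithfully on C. Its order is at least 11520/k, which contradicts the Hurwitz bound.

So Z is an orbit of at most 35 points. For PSp₄(3), the stabilizer contains 2⁴⋊A₅, which does not embed in GL₃. For 2⁴.S₆, the stabilizer in N = 2⁴ is an isotropic subgroup. If it is non-trivial, it has 15 conjugates and the orbit has at least 15·4 points. If it is trivial, the stabilizer in G contains A₆, which does not embed in GL₃ either. ∎

**Lemma 2.4.** *Suppose that X is equivariantly birational over S to F × S, by a map which is an isomorphism on generic fibres. Suppose that the group acting on F and trivially on S is non-cyclic if F = P¹, and is of type (I) or (II) if F is a surface. Then B ≥ 0 on F × S.*

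*Proof.* The horizontal part B_h is effective. Let F_t be the divisor over a codimension one point t of S, with coefficient b in B. By 1.6, or by counting orbit points on P¹, the restriction of B_h to a general fibre in F_t has multiplicities at most 1. So B_h + F_t is log canonical over t.

Let E be a divisor of X over t. Then 1 ≥ a(E) ≥ (1 − b)·ord_E F_t, whence b ≥ 0. ∎

## §3. The case dim S > 0

Let G_S be the image of G in Aut S and let G_F be the kernel. In the notation of 1.4, let Γ be the image of G_w in Bir X_w.

**Proposition 3.1.** *S is not a curve.*

*Proof.* Suppose S = P¹, and take w in a shortest orbit. Then [G : G_w] is 1, 2, 4, 6, 12 according as G_S is cyclic, dihedral, A₄, S₄, A₅. In the last two cases G_w/G_F has order 4 and 5. We have [G : G_w]·φ(Γ, X_w) > 360, so 1.5 leaves three possibilities.

- G_S is dihedral or A₄, and Γ ⊃ A₅ × A₅.
- G_S is S₄ or A₅, and Γ is of type (I) or (II).
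- G_S = A₅, and Γ is of type (III).

The image of G_F is normal in Γ with cyclic quotient. So it contains A₅ × A₅ in the first case, and A₆ or A₄ × A₄ in the second. In the third case Γ has no quotient of order 5, so G_w is generated by G_F and a central subgroup. Then j(G) ≤ 12·j(G_F), and G_F is of type (I) or (II) by 1.5.

In every case, therefore, the geometric generic fibre is Σ = P² or Q, and G_F acts on it with type (I) or (II).

Let M ⊂ G_F be generated by the elements of order 3. Its centralizer in Aut Σ is trivial, and its normalizer N(M) is finite with N(M)/M a 2-group. So the generic fibre with its M-action has no twisted forms. Thus X is birational over S to Σ × P¹, with G ⊂ N(M) × PGL₂. By 2.4, B ≥ 0 on this product.

Let G₁ be the kernel of G → N(M). It is a normal subgroup of G_S with quotient a 2-group. If G_S is polyhedral, then G₁ ⊃ A₄. If G_S is dihedral, then M = A₅ × A₅. In that case G₁ is non-abelian, since otherwise (**Z**/5)² × G₁ would be abelian of index at most 288. Both alternatives contradict 2.2. ∎

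**Proposition 3.2.** *S is not a surface.*

*Proof.* Suppose it is. Then S is a klt rational surface. Let Σ be a G_S-minimal surface dominated by its minimal resolution.

*Case 1: G_F is polyhedral.* If G_F = A₅, then G = A₅ × G_S. Otherwise j(G) ≤ 6·φ(G_S, Σ) by 1.4. In both cases 1.5 shows that G_S is of type (I) or (II). The centralizer of G_F in PGL₂ is trivial, so X is birational over S to P¹ × S.

*Case 2: G_F is not polyhedral.* The image of G_F contains the commutator subgroup of Γ, so φ(Γ, X_w) ≤ 4. Hence G_S ⊃ A₅ × A₅ and Σ = Q.

Take w with stabilizer (**Z**/5)² in G_S. Then φ(Γ, X_w) ≤ 2, which forces G_S = A₅ ≀ S₂. If G_F is cyclic, then Γ is cyclic and G_w is abelian. If G_F = V₄, then G_w = V₄ × (**Z**/5)². Both give j(G) ≤ 288. So G_F is a non-abelian dihedral group.

Its centralizer in PGL₂ is {t ↦ ±t}. Thus the generic fibre is a twist of P¹ by a G_S-invariant extension K′/**C**(Q) of degree at most 2.

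Suppose the degree is 2. The fixed points t = ±1 of t ↦ 1/t form a mirror on X with function field K′. This divisor is contracted by Ỹ → Y, so it is uniruled [Ka2]. On the other hand, the branch curve R of K′ has bidegree (d, d) with d ≥ 12. By 1.6 the pair (Q, (2/d)R) is canonical, and K_Q + (2/d)R ∼_**Q** 0. So K′ has non-negative Kodaira dimension, a contradiction. Again X is birational over S to P¹ × S.

In both cases G acts on the product factorwise, and G_F has index at most 2 in its normalizer in PGL₂. So G ⊃ G_F × G₂, where G₂ has index at most 2 in G_S. By 2.4, B ≥ 0 on P¹ × S. Effectivity is preserved on passing to the minimal resolution of S and then to Σ. This contradicts 2.2. ∎

## §4. Non-Gorenstein Fano 3-folds

Now X is a terminal Fano 3-fold, and every G-invariant Weil divisor class is a rational multiple of K = K_X.

**Proposition 4.1.** *X is Gorenstein.*

*Proof.* Suppose that the set Ω of non-Gorenstein points has n ≥ 1 elements. The basket satisfies Σ(r − 1/r) = 24 + K·c₂ by [Re], and K·c₂ < 0 by [IJL]. Hence n ≤ 15.

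For x ∈ Ω, the stabilizer G_x lifts to the index one cover, where the covering group μ_r is central. By the classification of terminal singularities, the tangent space of the cover has dimension 3, or has dimension 4 and a one-dimensional μ_r-eigenspace. So the lift lies in GL₃ × GL₁.

Since 15·24 = 360, Lemma 1.2 shows that for every x the lift contains a Valentiner group L_x. Since 5·72 = 360, every orbit in Ω has at least 6 points. In an L_x-invariant equation on **C**³ ⊕ **C**, all terms of degree at most 5 involve only the last variable, so it cannot define a compound Du Val point. Therefore x is of type **C**³/±1, and G_x is generated by L_x and scalars.

**Claim 4.1.1.** *The groups L_x all coincide with one normal subgroup L of G.*

Put L = L_x, and let k be the number of its conjugates. They have disjoint fixed sets in Ω, so k ≤ 15.

Suppose L normalizes a conjugate L_y ≠ L. Then L permutes the at most 7 fixed points of L_y in Ω. So a subgroup A₅ of L fixes y and lies in L ∩ L_y. This intersection is normal in L, which forces L = L_y, a contradiction.

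Hence L permutes the other conjugates in orbits of length 6 or 10, and k ∈ {1, 7, 11, 13}. If k > 1, the induced permutation group is insoluble of prime degree, so its socle is simple, transitive, and contains A₆. Every subquotient of G acts faithfully on a rationally connected 3-fold. By [P1], the only non-abelian simple groups which do so are PSp₄(3) and the six groups of Corollary 2. So k = 7 and the socle is A₇.

The kernel of the permutation action centralizes each conjugate of L. Thus the normal closure of L is 3.A₇ or 6.A₇. Neither acts faithfully on a rationally connected 3-fold [BCDP]. So L is normal.

Finally, for y ∈ Ω the group L ∩ G_y is non-abelian and normal in G_y, so it contains L_y. This proves the claim.

Multiplicities and orders of vanishing at points of Ω will be computed on the cover **C**³.

**Claim 4.1.2.** *An effective **Q**-divisor D ∼_**Q** −K cannot have multiplicity > 3 at two points of Ω, nor multiplicity ≥ 3 at three points.*

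Average D over L. If cD has multiplicity exactly 3 at x, its projectivized tangent cone is klt by 1.6(1). Inversion of adjunction on the blow-up shows that x is an isolated non-klt point of (X, cD).

In the first case we obtain a disconnected non-klt locus with c < 1, contrary to the Kollár–Shokurov connectedness theorem. In the second case two of the multiplicities are therefore equal to 3, and the non-klt locus of (X, D) has at least three connected components. But it has at most two when K + D ≡ 0 [Bi]. This proves the claim.

Riemann–Roch [Re] and vanishing give

h⁰(−mK) = m(m+1)(2m+1)(−K)³/12 + 2m + 1 − ⌈m/2⌉·n/4.

The order of a section of −mK at x ∈ Ω has the parity of m. On an irreducible L-submodule of H⁰(−mK) this order is a constant d, and taking leading terms embeds the submodule in Sym^d of the cotangent space. By 4.1.2, d < 3m at all but at most two points of Ω.

*Suppose h⁰(−K) = 0.* Then (−K)³ = n/2 − 6. So n ≥ 13 and h⁰(−2K) = n − 10 ≤ 5.

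A non-trivial constituent of H⁰(−2K) would lie in Sym² or Sym⁴. It would be faithful, hence of dimension 3. But on A₅ ⊂ L these symmetric powers split as 1+5 and 1+4+5+5. So all sections of −2K are invariant, and those vanishing at a point of Ω vanish there to order at least 6.

If n ≥ 14, some section vanishes at three points, contrary to 4.1.2. If n = 13, then h⁰(−3K) = 4. Since L has no irreducible representation of degree 2 or 4, there is an invariant section of −3K. Invariants of A₅ ⊂ SO₃ of odd degree have degree at least 15, which again contradicts 4.1.2.

*Suppose h⁰(−K) > 0.* Each constituent has order 1 at all but at most two points, so it has dimension 3.

If there are two constituents, both have order 1 at two points x₁, x₂, because n ≥ 6. At xᵢ, a suitable diagonal submodule of their sum has order greater than 1. This order is odd, and it is ≡ 1 mod 3 by the action of the centre of L. So it is at least 7. Half the sum of the two resulting divisors has multiplicity at least 4 at x₁ and x₂, contrary to 4.1.2.

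Thus h⁰(−K) = 3 and (−K)³ = n/2. The order is 1 at every point of Ω, since there is no orbit of length at most 2.

Resolve the map X ⇢ P² given by |−K|. The n exceptional planes E_x are sections, so the general fibre C is connected. We have −K·C ≤ (−K)³ = n/2. The planes E_x, each with coefficient 1/2 in the fixed part, already contribute n/2. So no other exceptional divisor meets C, and

2g(C) − 2 = K·C + n/2 = 0.

The centre of L has order 3. It acts trivially on P² and on each E_x. So it acts faithfully on the elliptic curve C with n ≥ 6 fixed points, which is impossible. ∎

## §5. Gorenstein Fano 3-folds

**5.1.** By [Na] and [JR], X has a smoothing with the same degree, Fano index and Picard number ρ. Deformations of the singular points extend to X, and

#Sing X ≤ 20 − ρ + h^{1,2},

where h^{1,2} refers to the smoothing. Every **Q**-Cartier Weil divisor on X is Cartier [Ka1].

The system |−K| is free. Otherwise, by [Sh], its base locus is a point or a smooth rational curve in X⁰, and 1.2 gives j(G) ≤ 288 or j(G) ≤ 12·12.

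**Lemma 5.2.** *ρ = 1.*

*Proof.* Otherwise X belongs to Table 1, by [P2, II], and G permutes its ρ natural projections transitively. Let G₀ be the kernel of this permutation action, so [G : G₀] ≤ ρ!.

*Nos. 1–3.* Apply 1.4 to G₀ and a projection to P². The fibrewise group has order at most 2 in Nos. 2 and 3. In No. 1 it preserves infinitely many conics in the other plane. So it is not polyhedral. If the group on the base is not A₆, then j(G) ≤ 2·24·4. If it is A₆, use a stabilizer of order 5 to get j(G) ≤ 2·72·2.

*No. 4.* The fibrewise group of a projection to P² preserves each line of a pencil in another plane, so it is cyclic. Hence j(G) ≤ 6·24·2, unless G₀ acts on the planes through A₆. In that case G₀ = A₆ and j(G) ≤ 6·40.

*Nos. 5 and 6.* Here j(G₀) > 180. First note that PSp₄(3), 2⁴.A₆, A₇ and the tensor type group preserve no curve of degree at most 6 in P³. Indeed, their proper subgroups have index at least 5, and those of index 5 or 6 preserve no line. So a component would be an invariant non-degenerate curve of genus at most 4, contrary to the Hurwitz bound.

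In No. 5, this and 1.2(2) leave only the sum type. For that group the invariant 4-dimensional spaces of cubics involve just two variables, and do not define a birational map.

In No. 6, lift G₀ to GL₅. If the lift is irreducible or splits as 3+2, then j(G₀) ≤ 120. Otherwise it lies in GO₄ × GL₁, and by 1.5 it contains the tensor type group. Projecting the quartic curve from the fixed point gives an invariant curve of degree at most 4, or at most 4 invariant points, in P³. Neither exists.

*Nos. 7 and 8.* Let Ḡ and Ḡ₀ be the images in Aut (P¹)³. If the projections of Ḡ₀ are not polyhedral, then φ(Ḡ, (P¹)³) ≤ 48, so j(G) ≤ 96. Assume they are polyhedral.

If 27 divides |Ḡ₀|, then Ḡ₀ ⊃ A₄³. This contradicts 2.2 in No. 7. In No. 8 it is impossible because there is no semi-invariant form of degree (2,2,2).

Otherwise Ḡ₀ = A₅, and then j(G) ≤ 72, or Ḡ₀ is soluble. In the soluble case, transitivity shows that a Sylow 3-subgroup P of Ḡ₀ is diagonal or is defined by one relation involving all three factors. It follows that Ḡ₀/N has order at most 2|P| ≤ 18, where N = Ḡ₀ ∩ V₄³. This gives j(G) ≤ 108 in No. 7.

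In No. 8 the semi-invariant form excludes N = V₄³. An element of order 3 acts on N without non-zero fixed vectors, so |N| ≤ 16. The preimage of P is then abelian of index at most 16·2·6.

*No. 9.* If the projections of G₀ are not polyhedral, then j(G₀) ≤ 8, since X maps birationally to (P¹)³. Assume they are polyhedral. The kernel of one projection acts on del Pezzo surfaces of degree 6, so its other projections are not polyhedral. Hence G₀ = A₅, or G₀ ∩ V₄⁴ has index at most 6 in G₀. In all cases j(G) ≤ 24·12. ∎

**5.3.** For Fano index one, put (−K)³ = 2g − 2. Then g ≤ 12 and g ≠ 11. By [Sh], [IP] and [CPS], X is one of the following:

(a) P³, or a sextic in P(1,1,1,2,3);

(b) a double cover of P³ branched in degree 4 or 6, or a double cover of a quadric;

(c) a hypersurface of degree 2, 3 or 4 in P⁴;

(d) an intersection of a quadric and a cubic in P⁵;

(e) an intersection of three quadrics in P⁶;

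(f) a del Pezzo 3-fold of degree 4 or 5, or a 3-fold of index one with g ≥ 6. In this case the ample generator of Pic X embeds X as an intersection of quadrics.

The other hyperelliptic and trigonal 3-folds of index one do not occur. The associated variety of minimal degree would be a scroll or a cone over the Veronese surface. It would give an invariant Weil class F with 0 < K²·F < (−K)³, whereas such a class must be an integral multiple of K.

**Lemma 5.4.** *Cases (a)–(e) do not occur.*

*Proof.* A finite central extension of G acts faithfully on the generators of the graded ring of X.

(a) On P³ the group G is large. Since j(2⁴.A₆) ≤ 360, Lemma 2.3 applies. For the weighted sextic, 1.2(1) gives j(G) ≤ 72.

(b), (c) By 1.1 and 1.2, the only possibility is the Burkhardt quartic with G = PSp₄(3). Indeed, for the other groups with j > 360, a semi-invariant of the required degree does not exist or involves at most two variables. The Burkhardt case is excluded by 2.3.

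(d) The quadric q containing X has rank at least 4, and we may choose the cubic equation semi-invariant. Rank 5 is excluded by 1.2(3).

In rank 4, G preserves a set of at most three points on the vertex line. So its image in GO₄ has j > 180, and by 1.5 the group G contains the tensor type group. The cubic then involves only two variables modulo q, and X is not integral.

In rank 6, apply 1.2(2) to G ∩ PSO₆ ⊂ PGL₄, acting on Λ²**C**⁴. The sum type leads to a binary cubic as before. In each of the following three cases there is no invariant cubic:

- the tensor type, acting as A₅ × A₅ on **C**³ ⊕ **C**³;
- PSp₄(3), acting through the Weyl group of E₆;
- 2⁴.A₆, whose lift contains all even sign changes.

There remains A₇, which gives the 3-fold of 2.3(3). Since j(A₇) = 210, we have G = S₇, contrary to 2.3.

(e) A general pencil in the net of quadrics has smooth base locus, because X has isolated hypersurface singularities. So the discriminant is a reduced septic. Also, the kernel N of the action on the net consists of sign changes.

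If G/N ⊂ PGL₃ is primitive, then |G/N| ≤ 360. Otherwise G/N has a diagonalizable subgroup of index at most 6, since SL₂(5) acting on **C**² ⊕ **C** preserves no reduced septic. This abelian group permutes the at most seven eigenspaces of N, so a subgroup of index at most 12 centralizes N. A central extension of a 2-generated abelian group by a group of exponent 2 has j ≤ 2. Thus j(G) ≤ 6·12·2. ∎

**Lemma 5.5.** *In case (f), X is smooth.*

*Proof.* Here h^{1,2} ≤ 10, so X has at most 29 singular points. Suppose x is one, with stabilizer H. Then j(H) > 12. Also x is not the only singular point, since j(H) ≤ 288. The group H acts faithfully on the 4-dimensional tangent space, and the quadratic part q of the local equation is semi-invariant.

*The rank of q is 4.* In rank 3, j(H) ≤ 12. In rank 1, H preserves a non-zero cubic form on ker q up to scalars. Its action there is reducible, monomial, or preserves a smooth plane cubic, so again j(H) ≤ 12. In rank 2, j(H) > 12 forces an equation uv = f(z, w) with f invariant under SL₂(5). Then f has multiplicity at least 12, and x deforms to at least 66 nodes. This contradicts 5.1.

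Let X̃ → X be the blow-up of x, with exceptional divisor E = P(U) × P(U′) and dim U = dim U′ = 2. A subgroup of H which preserves both rulings and fixes a point of E is abelian. As in the proof of 1.5, the inequality j(H) > 12 leaves the following cases.

(i) H contains SL₂(5) acting on U only, and the projection to PGL(U′) is not polyhedral.

(ii) The image of H in Aut E contains V₄ × V₄ and an element of order 3 which is non-trivial on both factors.

(iii) The image contains A₅, embedded diagonally with a twist by its outer automorphism.

In (ii) and (iii), all orbits on E have at least 12 points, and there is no invariant curve of bidegree (a, b) with a, b ≤ 2.

The hyperplanes containing the embedded tangent space T at x cut out a subspace Λ ⊂ H⁰(E, O(2,2)). Since X is an intersection of quadrics, X ∩ T is the cone over the base locus of Λ. In particular Λ ≠ 0.

**Claim 5.5.1.** *X has index one and Λ is free.*

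In (ii) and (iii), a non-empty base locus would give an invariant curve of bidegree at most (2,2), or an invariant set of at most 8 points. So Λ is free. In (i), Λ is a sum of copies of Sym²U. In all cases dim Λ ≥ 3, which excludes the del Pezzo 3-folds.

In (i), a base point would give a whole line of base points, hence a plane in X. But a G-Fano 3-fold with Pic X = **Z**K and g ≥ 6 contains no plane [P3]. This proves the claim.

Therefore L = −K − 2E is free on X̃, with

h⁰(L) = g − 3, L³ = 2g − 18, −K_X̃ = L + E.

So g ≥ 9.

*Suppose g = 9.* Then L defines a fibration over a surface, finite on E. A general fibre C satisfies E·C = −K_X̃·C = 2. So H commutes with an involution of E. The fixed locus of this involution consists of four points, two lines or a conic, which excludes (ii) and (iii).

In (i), the SL₂(5)-module H⁰(−K) is **C** ⊕ U² ⊕ (Sym²U)². The modules Sym^kU with k ≤ 4 are irreducible and pairwise distinct for SL₂(5). Hence the space of quadrics containing X is SL(U)-invariant, and SL(U) acts on X. This connected group fixes every singular point, but x is its only fixed point. This is a contradiction.

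*Suppose g > 9.* Then H¹(L − E) = H¹(K_X̃ + 2L) = 0, so H⁰(L) maps onto H⁰(E, O(2,2)). Hence g = 12, and L maps X̃ birationally onto a 3-fold W ⊂ P⁸ of degree 6. So W is a rational normal scroll. It is smooth, because H⁰(L) has no H-submodule of dimension 1 or 2.

Let F be the class of a plane of W. It cuts one of the rulings on E. The relative canonical divisor of X̃ → W has class K_X̃ + 3L − 4F. It restricts to an H-invariant effective divisor on E of bidegree

(−1,−1) + (6,6) − (4,0) = (1,5).

This divisor has an H-invariant smooth rational component. So a subgroup of index at most 12 fixes a point of E and preserves both rulings. Thus j(H) ≤ 12, a contradiction. ∎

**Lemma 5.6.** *Case (f) does not occur.*

*Proof.* By 5.5, X is smooth. In degree 4, G is an extension of a subgroup of PGL₂ preserving six points by a group of sign changes, so j(G) ≤ 24. In degree 5, Aut X = PGL₂.

For g = 6, X maps canonically to Gr(2, U) with dim U = 5 [DK]. A central extension of G embeds in GL(U) × GL₁. It preserves a space of skew forms on U of dimension 2 or 3, all of whose non-zero members have rank 4. Among the groups with j > 360 in 1.2(3), only the Valentiner group has submodules of such dimension in Λ²U*. They consist of forms of rank 2.

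For g ≥ 7, G acts faithfully on the Hilbert scheme of conics, which is described in [KPS].

- For g = 7 it is the symmetric square of a curve of genus 7. So |G| ≤ 504 and j(G) ≤ 252.
- For g = 8 it is the surface of lines of a smooth cubic 3-fold. Then G acts faithfully on the cubic, and j(G) ≤ 360 by 1.1 and 1.2(3).
- For g = 9 it is ruled over a curve of genus 3. By Riemann–Hurwitz, that curve has an orbit of length at most 24. So j(G) ≤ 24·12.
- For g = 10 it is an abelian surface. The translations in G form a subgroup of index at most 72 [Fu].
- For g = 12 it is P², and j(G) ≤ 72. ∎

## §6. The proofs of Theorem 1 and Corollary 2

**6.1. Proof of Theorem 1.** If j(G) > 360, then X is a Fano 3-fold by 3.1 and 3.2. It is Gorenstein by 4.1, and 5.2–5.6 exclude every possibility. This proves (1).

For (2), let G = 2⁴.A₆ ⊂ PGL₄ be the image of the commutator subgroup of G₃₁. The group G₃₁ is a maximal finite reflection group in GL₄ [ST]. So the only non-trivial elements of its image 2⁴.S₆ which fix a plane come from its reflections. These are conjugate and generate the group, so none lies in G. Thus G acts on P³ freely in codimension one. The quotient V = P³/G is a log terminal Fano 3-fold with π₁(V⁰) = G.

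Let A ⊂ G be abelian, with image Ā in A₆. Then A ∩ 2⁴ is fixed by Ā, which acts through Sp₄(**F**₂). The possible orders of Ā are 1, 2, 3, 4, 5, 9. The fixed subgroups then have orders at most 16, 4, 4, 4, 1, 1 respectively. So |A| ≤ 16 and j(G) = 5760/16 = 360. ∎

**6.2. Proof of Corollary 2.** Each non-abelian composition factor acts faithfully on a rationally connected 3-fold, namely a quotient of Y. By [P1] it is one of the six listed groups or PSp₄(3). The last has j = 960 [PS2, §2] and is excluded by Theorem 1. The others have j ≥ 12, and 12³ > 360, so there are at most two such factors.

The group A₇ acts on P³, and it is not the image of a reflection group. So it acts freely in codimension one, as do its subgroups A₅, A₆ and PSL₂(7).

The groups PSL₂(11) and PSL₂(8) act on the Klein cubic and on a smooth prime Fano 3-fold of genus 7 respectively [P1]. A pointwise fixed divisor would be a hyperplane section. The character tables show that no non-trivial element has an eigenspace of codimension one in the ambient representation. The six quotients are the required 3-folds. ∎

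## Table 1

The terminal Gorenstein G-Fano 3-folds with ρ > 1, after [P2, II]. The varieties may be singular.

| No. | ρ | (−K)³ | X |
|---|---|---|---|
| 1 | 2 | 12 | a divisor of degree (2,2) in P² × P² |
| 2 | 2 | 48 | a divisor of degree (1,1) in P² × P² |
| 3 | 2 | 12 | a double cover of No. 2 with anticanonical branch divisor |
| 4 | 3 | 30 | an intersection of divisors of degrees (0,1,1), (1,0,1), (1,1,0) in (P²)³ |
| 5 | 2 | 20 | an intersection of three divisors of degree (1,1) in P³ × P³, the graph of a birational map given by cubics through a sextic curve |
| 6 | 2 | 28 | the blow-up of a quadric in P⁴ along a quartic curve |
| 7 | 3 | 48 | (P¹)³ |
| 8 | 3 | 12 | a double cover of (P¹)³ branched in degree (2,2,2) |
| 9 | 4 | 24 | a divisor of degree (1,1,1,1) in (P¹)⁴ |
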